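\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defn}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\pp}{\partial}
\newcommand{\gf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A spectral metric without Floer homology]{A spectral metric on convex symplectic manifolds without Floer homology}
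\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frauenfelder and Schlenk constructed a biinvariant spectral metric on the group of compactly supported Hamiltonian diffeomorphisms of a weakly exact convex symplectic manifold. They used Floer homology, the Piunikhin--Salamon--Schwarz isomorphism and the pair of pants product. We give a short proof of their theorem that uses none of these. The action selector is a minimax over all solutions of Floer's equation on a square, with no boundary condition. Spectrality comes from the Cauchy--Schwarz inequality, and the triangle inequality from placing one square above another. Elliptic theory enters only once, to show that the selector is not zero.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$ with non-empty boundary.

\begin{defn}[cf.\ \cite{FS}]
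(i) $M$ is \emph{convex} if near $\pp M$ there is a vector field $X$ with $\mathcal L_X\omega=\omega$ that points transversally outwards.

(ii) $M$ is \emph{split-convex} if $M=M_1\times\dots\times M_\ell$ for convex $(M_j,\omega_j)$, and $\omega=\omega_1\oplus\dots\oplus\omega_\ell$ outside a compact subset of $\Int M$. This includes the convex case $\ell=1$.

(iii) $M$ is \emph{weakly exact} if $\omega$ integrates to zero over every sphere.
\end{defn}

Let $\ch_c(M)$ be the space of $C^2$ functions $H\colon \RR/\mathbb Z\times M\to\RR$ vanishing near $\pp M$. The equation $\omega(X_{H_t},\cdot)=dH_t$ defines a flow $\gf_H^t$, and the time-one maps $\gf_H$ form the group $\Ham_c(M)$. The smooth symplectomorphisms that equal the identity near $\pp M$ form the group $\Symp_c(M)$. Hofer's distance $d_H(\gf,\id)$ is the infimum of
$\|H\|=\int(\max H_t-\min H_t)\,dt$ over all $H$ with $\gf_H=\gf$.
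If $M$ is weakly exact, a loop $x$ spanned by a disc $\bar x$ has the action
\[
\ca_H(x)=-\int\bar x^*\omega-\int H_t(x(t))\,dt .
\]
The \emph{spectrum} $\Sigma_H$ is the set of actions of the contractible $1$-periodic orbits. We write $\supp\gf_H$ for the closure of $\bigcup_t\supp\gf_H^t$. A map $\psi$ \emph{displaces} a set $A$ if $\psi(A)\cap A=\emptyset$.

\begin{mainthm}[Frauenfelder--Schlenk]\label{t:main}
If $M$ is weakly exact and split-convex, there is a function $\gamma\colon\Ham_c(M)\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $\gamma(\gf)=0$ if and only if $\gf=\id$;
\item[(ii)] $\gamma(\gf\psi)\le\gamma(\gf)+\gamma(\psi)$;
\item[(iii)] $\gamma(\vartheta\gf\vartheta^{-1})=\gamma(\gf)$ for $\vartheta$ in $\Symp_c(M)$ or in $\Ham_c(M)$;
\item[(iv)] $\gamma(\gf^{-1})=\gamma(\gf)$;
\item[(v)] $\gamma(\gf)\le d_H(\gf,\id)$;
\item[(vi)] $\gamma(\gf_H)$ is the difference of two elements of $\Sigma_H$;
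\item[(vii)] if $\psi\in\Ham_c(M)$ displaces $\supp\gf_H$, then $\gamma(\gf_H^k)\le2\gamma(\psi)$ for all $k\ge1$.
\end{itemize}
\end{mainthm}

Items (i)--(v) are Theorems 7 and 7.3 of \cite{FS}. They say that $\gamma(\gf\psi^{-1})$ is a biinvariant metric bounded by Hofer's. Items (vi) and (vii), proved in \cite[Section 7]{FS}, distinguish $\gamma$ from Hofer's norm and are the source of the applications.

\medskip\noindent\textbf{The construction.}
As usual, $\gamma(\gf)=c(\gf)+c(\gf^{-1})$ for an action selector $c$. To define $c(H)$, take a square $Q\subset\CC$ and Floer data $(G,J)$ such that $G=H$ on the right side of $Q$ and $G=0$ on the other three sides. Then
\[
c(H)=\inf_{(G,J,Q)}\ \sup_u\ \ca_H(u|_{\pp Q}),
\]
where $u\colon Q\to M$ ranges over \emph{all} solutions of Floer's equation. Since there is no boundary condition, a solution on a large square restricts to a solution on each smaller square. This observation replaces gluing.

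Apart from Stokes' theorem, Sard's theorem and ordinary differential equations, the proof needs only the two classical facts of Section \ref{s:convex}: compactness of solutions with bounded energy, and Gromov's existence theorem for spheres. They are used only in Proposition \ref{p:pos}. No Floer trajectories are counted, glued or made regular, and no orbit has to be non-degenerate.

\medskip\noindent\textbf{Earlier work.}
Spectral metrics are due to Viterbo \cite{V} for $\RR^{2n}$, and to Schwarz \cite{Sch} and Oh \cite{Oh} for closed manifolds. The proof in \cite{FS} adapts that of \cite{Sch}.

The closest predecessor of this paper is the work of Abbondandolo, Haug and Schlenk \cite{AHS}. They obtain a spectral, continuous and locally non-trivial selector without Floer homology, by optimizing the asymptotic action of finite energy cylinders over all deformations of $H$ and $J$. The idea of optimizing over the data is taken from there. To our knowledge the triangle inequality, and hence Theorem \ref{t:main}, has not been obtained for their selector. Passing from cylinders to squares gives this inequality, and it also removes Gromov compactness from the proofs of spectrality and continuity.

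Similar optimizations define Hutchings' elementary capacities \cite{Hu} and, within Floer theory, Connery-Grigg's PSS-image invariants \cite{CG}, which also give a norm. Our sets of boundary loops play the role of the semi-infinite cycles proposed by Atiyah and developed by Lipyanskiy \cite{Li}. The facts in Sections \ref{s:convex} and \ref{s:spec} are standard, and the deformation arguments in Sections \ref{s:metric}--\ref{s:appl} follow \cite{HZ,Sch,FS,FGS}.

\medskip
Section \ref{s:c} contains the new construction, and Theorem \ref{t:main} is proved in Section \ref{s:metric}. The last two sections recover the energy-capacity inequality and the first applications in \cite{FS}. We do not claim that $\gamma$ coincides with the Floer-theoretic norm, and we do not treat the manifolds in the appendix of \cite{FS}, which need not be weakly exact.

\section{Convexity}\label{s:convex}

From now on $M$ is weakly exact and split-convex. Let $\widehat M_j$ be obtained from $M_j$ by attaching $\pp M_j\times[0,\infty)$ with the form $d(e^{r_j}\alpha_j)$, where $\alpha_j=\iota_X\omega_j|_{\pp M_j}$. The form $\omega$ extends to $\widehat M=\prod\widehat M_j$, and $\widehat M$ deformation retracts onto $M$.

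Choose a compatible almost complex structure $I_j$ on $\widehat M_j$ which, for $r_j\ge0$, preserves $\ker\alpha_j$ and maps $\pp_{r_j}$ to the Reeb field. In this region $-d(de^{r_j}\circ I_j)=\omega_j$, so $e^{r_j}$ is subharmonic along holomorphic curves. Fix an $\omega$-compatible $J_0$ on $\widehat M$ that equals $\oplus I_j$ outside a compact subset of $\Int M$. Lengths of curves are measured with $\omega(\cdot,J_0\cdot)$.

A \emph{Floer pair} $(G,J)$ consists of functions $G_z$ and $\omega$-compatible almost complex structures $J_z$ on $M$, smooth in $z=s+it\in\CC$ and in $M$, which equal $0$ and $J_0$ on a fixed neighbourhood of $\pp M$. We extend them to $\widehat M$ by $0$ and $J_0$. A \emph{solution} is a smooth map $u$ with
\begin{equation}\label{e:floer}
\pp_su+J_z(u)\bigl(\pp_tu-X_{G_z}(u)\bigr)=0 .
\end{equation}
For a solution on $\Omega\subset\CC$ we put
\[
a_\Omega(u)=-\int_\Omega\bigl(|\pp_su|^2+(\pp_sG)(u)\bigr)\,ds\,dt ,
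\]
where $|\cdot|$ is the norm of $\omega(\cdot,J_z\cdot)$. By \eqref{e:floer} we have $|\pp_su|^2=\omega(\pp_su,\pp_tu)+dG_z(\pp_su)$, and hence
\begin{equation}\label{e:stokes}
a_\Omega(u)=-\int_\Omega u^*\omega-\int_\Omega\pp_s\bigl[G_z(u(z))\bigr]\,ds\,dt .
\end{equation}

If $(G_z,J_z)=(0,J_0)$ for large $|z|$, then \eqref{e:floer} makes sense on $S^2=\CC\cup\{\infty\}$. By \eqref{e:stokes} and weak exactness,
\begin{equation}\label{e:sphere}
a_\CC(u)=0\qquad\text{for every solution $u$ on $S^2$.}
\end{equation}

We quote the following form of Gromov compactness, see \cite[Chapter 4]{MS} and \cite[Section 6.4]{HZ}.

\begin{lemma}\label{l:comp}
Let $\Omega\subset S^2$ be open, and let $(G_k,J_k)$ be Floer pairs converging in $C^\infty_{\rm loc}(\Omega\times M)$. If $\infty\in\Omega$, assume that they equal $(0,J_0)$ on a fixed neighbourhood of $\infty$. Then any sequence of solutions $u_k\colon\Omega\to M$ with $\int_\Omega|\pp_su_k|^2$ bounded has a subsequence converging in $C^\infty_{\rm loc}$.
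\end{lemma}

Indeed, a blow-up of the gradients would produce a non-constant holomorphic sphere, which weak exactness forbids, and gradient bounds give convergence by elliptic regularity. The next result goes back to Gromov \cite{Gr}. We include the usual proof, cf.\ \cite[Proposition 2.2]{AHS} for closed manifolds.

\begin{theorem}\label{t:gromov}
Let $(G,J)$ be a Floer pair that equals $(0,J_0)$ for large $|z|$. For all $z_0\in\CC$ and $p\in M$ there is a solution $u\colon S^2\to M$ with $u(z_0)=p$.
\end{theorem}

\begin{proof}
Join $(0,J_0)$ to $(G,J)$ by Floer pairs $(\lambda G,J^\lambda)$, $\lambda\in[0,1]$, that equal $(0,J_0)$ for $z$ outside a fixed disc. Let $\mathcal B$ be the Hilbert manifold of null-homotopic $W^{3,2}$ maps $u\colon S^2\to\widehat M$ with $u(z_0)=p$. The pairs $(\lambda,u)$ that solve \eqref{e:floer} form the zero set $Z$ of the smooth section $\sigma(\lambda,u)=(du-\lambda X_G\,dt)^{0,1}$ of the bundle of $W^{2,2}$ forms of type $(0,1)$ over $[0,1]\times\mathcal B$.

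These solutions stay in $M$. Otherwise some $e^{r_j}\circ u$ has a maximum greater than $1$. By subharmonicity the set where it is attained is open. It is also closed, so it contains $z_0$, which is absurd. By \eqref{e:sphere} the energies $\int|\pp_su|^2$ are at most $\int_\CC\max_M|\pp_sG|$. So $Z$ is compact by Lemma \ref{l:comp}.

At a point of $Z$, the linearization of $\sigma$ in $u$ is a real Cauchy--Riemann operator on a trivial bundle of rank $n$, restricted to the sections vanishing at $z_0$. By the Riemann--Roch theorem \cite[Appendix C]{MS} it is Fredholm of index $0$. For $\lambda=0$ the only solution is $u\equiv p$, and there the linearization is the standard $\bar\pp$, which is bijective.

Choose smooth sections $\sigma_1,\dots,\sigma_N$ that span the cokernels of the linearizations at all points of $Z$. Near $Z\times\{0\}$, the triples $(\lambda,u,e)$ with $\sigma+\sum e_i\sigma_i=0$ form a manifold of dimension $N+1$, with boundary at $\lambda\in\{0,1\}$. Let $W$ be a relatively compact open neighbourhood of $Z\times\{0\}$ in this manifold. On $\overline W\setminus W$ the function $|e|$ is bounded away from $0$. By Sard's theorem there are therefore arbitrarily small $e\in\RR^N$ whose fibre in $W$ is a compact $1$-manifold with boundary at $\lambda\in\{0,1\}$. By the implicit function theorem this fibre has exactly one point with $\lambda=0$. So it has a point with $\lambda=1$. Letting $e\to0$ we find a point of $Z$ with $\lambda=1$.
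\end{proof}

\section{The action spectrum}\label{s:spec}

It is convenient to let time run through $\RR$. Let $\ch$ be the space of $C^2$ functions on $\RR\times M$ with compact support in $\RR\times\Int M$. The flow of $H\in\ch$ is the identity for $t\ll0$ and equals a map $\gf_H$ for $t\gg0$. A \emph{loop} is a piecewise $C^1$ map $x\colon\RR\to M$ that takes one and the same value for all large $|t|$. With integrals taken over $\RR$, we define $\ca_H$, $\Sigma_H$ and $\|H\|$ as before.

Fix a smooth function $\beta$ with $\beta=0$ on $(-\infty,0]$, $\beta=1$ on $[1,\infty)$ and $\beta'>0$ on $(0,1)$. We identify $H\in\ch_c(M)$ with $\beta'(t)H_{\beta(t)}\in\ch$. This does not change $\gf_H$, $\supp\gf_H$, $\Sigma_H$ or $\|H\|$. Conversely, an affine change of time moves any element of $\ch$ into $\ch_c(M)$.

For $H,K\in\ch$ put
\[
\overline H_t=-H_{-t},\qquad (H*K)_t=H_t+K_{t-\tau},
\]
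where $\tau$ is any number so large that the second term starts after the first has ended. Then $\gf_{\overline H}=\gf_H^{-1}$ and $\Sigma_{\overline H}=-\Sigma_H$. Moreover, $\gf_{H*K}=\gf_K\gf_H$, and $\Sigma_{H*K}$ does not depend on $\tau$. The words ``by approximation'' will refer to $C^2$-approximation by smooth elements of $\ch$ with only slightly larger support.

The \emph{defect} of a loop is $\delta_H(x)=\int|\dot x-X_{H_t}(x)|\,dt$.

\begin{lemma}\label{l:ps}
If $x_k$ are contractible loops with $\delta_H(x_k)\to0$, then a subsequence of $\ca_H(x_k)$ converges to a point of $\Sigma_H$.
\end{lemma}

\begin{proof}
The path $(\gf_H^t)^{-1}(x_k(t))$ has length at most $C\delta_H(x_k)$, with $C$ depending only on $H$. Along a subsequence these paths converge uniformly to a point $p$. So $x_k$ converges uniformly to the orbit $x(t)=\gf_H^t(p)$, which is therefore a loop. The lengths of the $x_k$ are bounded. Hence the shortest geodesics in $\widehat M$ from $x_k(t)$ to $x(t)$ form cylinders whose areas tend to $0$. It follows that $x$ is contractible and that $\ca_H(x_k)\to\ca_H(x)$.
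\end{proof}

\begin{lemma}\label{l:spec}
{\rm(i)} If $\gf_L=\id$, then every orbit of $L$ is a contractible loop of action $0$. In particular, $\Sigma_L=\{0\}$ and $\Sigma_{H*L}=\Sigma_H$.

{\rm(ii)} If $K\in\ch$ is smooth, then $\Sigma_K$ has measure zero.
\end{lemma}

\begin{proof}
For a $C^1$ family of contractible loops,
\begin{equation}\label{e:var}
\tfrac{d}{d\lambda}\ca_H(x_\lambda)=\int\omega\bigl(\dot x_\lambda-X_{H_t}(x_\lambda),\pp_\lambda x_\lambda\bigr)\,dt .
\end{equation}

(i) The loops $\gf_L^t(p)$ are constant, with action $0$, for $p$ near $\pp M$. Since $M$ is connected, they are all contractible, and by \eqref{e:var} they all have the same action.

(ii) Let $p_0$ be the initial point of a contractible closed orbit. For $p$ near $p_0$, follow $\gf_K^t(p)$ until $K$ has ended, and then return to $p$ along the shortest geodesic. The action of this loop is a smooth function of $p$, and by \eqref{e:var} the fixed points of $\gf_K$ are among its critical points. So $\Sigma_K$ is covered by the critical values of countably many smooth functions, and Sard's theorem applies.
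\end{proof}

\section{The selector $c$}\label{s:c}

\begin{definition}
Let $H\in\ch$ be smooth. A \emph{filling} of $H$ is a triple $\cf=(G,J,Q)$, where $(G,J)$ is a Floer pair and $Q=[s_0,s_1]\times[t_0,t_1]$ is a square, such that
\begin{itemize}
\item[(F1)] $G_{s+it}=0$ if $s\le s_0$ or $t\notin(t_0,t_1)$;
\item[(F2)] $G_{s+it}=H_t$ if $s\ge s_1$;
\item[(F3)] $J_z=J_0$ if $z\notin Q$.
\end{itemize}
We set
\[
v(\cf)=\sup\{a_Q(u)\mid u\colon Q\to M\text{ solves \eqref{e:floer}}\},\qquad
c(H)=\inf_\cf v(\cf).
\]
\end{definition}

The pair $(\beta(s)H_t,J_0)$ with a large square is a filling. Every filling has the constant solutions near $\pp M$, for which $a_Q=0$. Thus
\[
0\le v(\cf)\le\int_Q\max_M|\pp_sG|<\infty .
\]
Translating a filling does not change $v$, and it only shifts the time of $H$. Finally, $\pp_sG$ vanishes outside $Q$. If $Q'\supset Q$ is a larger square, then $(G,J,Q')$ is again a filling, and every solution on $Q'$ satisfies
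\begin{equation}\label{e:restrict}
a_{Q'}(u)=a_Q(u)-\int_{Q'\setminus Q}|\pp_su|^2 .
\end{equation}

\subsection{Continuity and spectrality}

\begin{proposition}\label{p:cont}
For smooth $H,K\in\ch$,
\begin{equation}\label{e:lip}
c(K)-c(H)\le\int\max_M(H_t-K_t)\,dt,\qquad
0\le c(H)\le-\int\min_MH_t\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cf=(G,J,Q)$ be a filling of $H$, and put $G'=G+\beta(s-s_1)(K-H)$. For a large square $Q'\supset Q$, the triple $(G',J,Q')$ is a filling of $K$. We have $G'=G$ on $Q$, and $\pp_sG'=\beta'(s-s_1)(K-H)$ outside $Q$. So each solution on $Q'$ satisfies
\[
a_{Q'}(u)=a_Q(u)+a_{Q'\setminus Q}(u)\le v(\cf)+\int\max_M(H_t-K_t)\,dt .
\]
This proves the first estimate. The filling with $G=0$ shows that $c(0)=0$, and the second estimate follows.
\end{proof}

Hence $c$ extends to $\ch$, continuously for the norm $\int\max_M|H_t|\,dt$, and \eqref{e:lip} holds on all of $\ch$.

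\begin{proposition}\label{p:spec}
We have $c(H)\in\Sigma_H$ for all $H\in\ch$.
\end{proposition}

\begin{proof}
Assume first that $H$ is smooth, and fix $\eps>0$. Choose a filling $(G,J,Q)$ with $v<c(H)+\eps$. Let $Q_\rho$ be the square of side $2\rho$ concentric with $Q$, and write $Q=Q_r$. Since $(G,J,Q_{2r})$ is also a filling, there is a solution $u$ on $Q_{2r}$ with $a_{Q_{2r}}(u)>c(H)-\eps$. By \eqref{e:restrict},
\[
|a_{Q_\rho}(u)-c(H)|<\eps\quad\text{for }\rho\in[r,2r],
\qquad
\int_r^{2r}\!d\rho\int_{\pp Q_\rho}|\pp_su|^2<2\eps .
\]
Choose $\rho$ such that the inner integral is less than $2\eps/r$. The length of $\pp Q_\rho$ is at most $16r$, so the Cauchy--Schwarz inequality gives $\int_{\pp Q_\rho}|\pp_su|\le\sqrt{32\eps}$.

Let $x$ be the contractible loop that first follows $u$ along the right side of $Q_\rho$, parametrized by $t$, and afterwards along the other three sides. By \eqref{e:stokes}, $\ca_H(x)=a_{Q_\rho}(u)$. On the right side $|\pp_tu-X_{H_t}(u)|=|\pp_su|$. The other sides are traversed after $H$ has ended, and on them $G=0$, so that $|\pp_tu|=|\pp_su|$. Therefore
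\[
\delta_H(x)=\int_{\pp Q_\rho}|\pp_su|\le\sqrt{32\eps},\qquad|\ca_H(x)-c(H)|<\eps .
\]
Letting $\eps\to0$, we obtain $c(H)\in\Sigma_H$ from Lemma \ref{l:ps}.

For general $H$, take smooth approximations $H_k$ and contractible closed orbits $x_k$ of $H_k$ with action $c(H_k)$. Then $\delta_H(x_k)\to0$ and $\ca_H(x_k)\to c(H)$, so Lemma \ref{l:ps} applies again.
\end{proof}

A continuous function from an interval to a set of measure zero is constant. So Lemma \ref{l:spec}\,(ii) gives

\begin{corollary}\label{c:const}
Let $H^\lambda$ be a continuous path in $\ch$ with $\Sigma_{H^\lambda}=\Sigma_K$ for all $\lambda$, where $K$ is smooth. Then $c(H^\lambda)$ does not depend on $\lambda$.
\end{corollary}

\subsection{The triangle inequality and invariance}

\begin{proposition}\label{p:tri}
The number $c(H*K)$ does not depend on the shift $\tau$, and $c(H*K)\le c(H)+c(K)$.
\end{proposition}

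\begin{proof}
By approximation we may assume that $H$ and $K$ are smooth. The first claim then follows from Corollary \ref{c:const}. Take fillings $\cf=(G,J,Q)$ of $H$ and $\cf'=(G',J',Q')$ of $K$, and translate $\cf'$ upwards until $Q'$ lies entirely above $Q$. Let $J''$ be $J$ on $Q$, $J'$ on $Q'$, and $J_0$ elsewhere, and let $Q''$ be a square containing $Q\cup Q'$. Then $(G+G',J'',Q'')$ is a filling of $H*K$.

A solution on $Q''$ restricts to a solution for $\cf$ on $Q$ and to a solution for $\cf'$ on $Q'$. Outside these two squares $\pp_s(G+G')=0$. Hence
\[
a_{Q''}(u)\le a_Q(u)+a_{Q'}(u)\le v(\cf)+v(\cf').\qedhere
\]
\end{proof}

\begin{proposition}\label{p:inv}
The number $c(\gf_H):=c(H)$ depends only on $\gf_H$. Moreover, $c(\vartheta\gf\vartheta^{-1})=c(\gf)$ for $\vartheta$ in $\Symp_c(M)$ or in $\Ham_c(M)$.
\end{proposition}

\begin{proof}
For all $H,K\in\ch$ we have $c(H*\overline K*K)=c(H)$. For smooth $H$ this follows from Lemma \ref{l:spec}\,(i) and Corollary \ref{c:const}, applied to $H*\lambda\overline K*\lambda K$ with $\lambda\in[0,1]$. The general case follows by approximation. If $\gf_H=\gf_K$, then $c(H*\overline K)\in\Sigma_{H*\overline K}=\{0\}$, and so
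\[
c(H)=c(H*\overline K*K)\le c(H*\overline K)+c(K)=c(K).
\]
By symmetry, $c(H)=c(K)$.

Now let $\vartheta\in\Symp_c(M)$, and let $\cf=(G,J,Q)$ be a filling of a smooth $H$. Take a larger concentric square $Q'$, and extend $\vartheta_*J|_Q$ to a family $J'$ that equals $J_0$ outside $Q'$ and near $\pp M$. This is possible because the space of compatible structures is contractible. Then $(G\circ\vartheta^{-1},J',Q')$ is a filling of $H\circ\vartheta^{-1}$. On $Q$, each of its solutions has the form $\vartheta\circ u$ for a solution $u$ of $\cf$ with the same value of $a_Q$. As in \eqref{e:restrict}, $a_{Q'}\le a_Q$. Hence $c(H\circ\vartheta^{-1})\le c(H)$, and equality holds by symmetry.

In particular, $c(\overline K*H*K)=c(H)$ for smooth $H$ and $K$. Both identities extend to $\ch$ by approximation.
\end{proof}

\subsection{Positivity}

So far we have used neither convexity nor the existence of any non-constant solution.

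\begin{proposition}\label{p:pos}
If $H\in\ch$ satisfies $H\le0$ and $H\not\equiv0$, then $c(H)>0$.
\end{proposition}

\begin{proof}
By \eqref{e:lip}, increasing $H$ does not increase $c(H)$, so we may assume that $H$ is smooth. Choose $t_*$ and $p$ with $H_{t_*}(p)<0$, and put $z_0=\frac12+it_*$.

Suppose that $\cf_k=(G_k,J_k,Q_k)$ are fillings of $H$ with $v(\cf_k)\to0$. Translate them horizontally so that the right side of $Q_k$ lies on $\{s=0\}$. By Theorem \ref{t:gromov}, the pair $((1-\beta(s))G_k,J_k)$ has a solution $u_k\colon S^2\to M$ with $u_k(z_0)=p$. On $Q_k$ this pair equals $(G_k,J_k)$. Outside $Q_k$, the $s$-derivative of its Hamiltonian is $\beta'(s)|H_t|\ge0$. With $\Omega=\{0<s<1\}$, identity \eqref{e:sphere} thus yields
\begin{equation}\label{e:pos}
v(\cf_k)\ge a_{Q_k}(u_k)=-a_{\CC\setminus Q_k}(u_k)
\ge\int_\Omega\bigl(|\pp_su_k|^2+\beta'(s)|H_t(u_k)|\bigr)\,ds\,dt .
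\end{equation}
On $\Omega$ the maps $u_k$ all solve the same equation, and their energies are bounded. By Lemma \ref{l:comp}, a subsequence converges locally uniformly on $\Omega$ to a continuous map $u$ with $u(z_0)=p$. By \eqref{e:pos}, $\beta'(s)H_t(u)$ vanishes identically on $\Omega$. This is false at $z_0$.
\end{proof}

\section{The spectral metric}\label{s:metric}

Define
\[
\gamma(\gf)=c(\gf)+c(\gf^{-1})\ge0 .
\]
A Hamiltonian may be a non-zero constant on parts of $M\setminus\supp\gf_H$. The following lemma deals with these parts. It is not needed when the support of the function $H$ itself is displaced.

\begin{lemma}\label{l:hull}
Let $K\in\ch$ be smooth, and assume that $\psi=\gf_K$ displaces a compact set $A$. If a function $h$ vanishes near $\pp M$ and is locally constant on $M\setminus A$, then $h$ vanishes at every fixed point of $\psi$.
\end{lemma}

\begin{proof}
After enlarging $A$, we may assume that it is a smooth compact domain in $\Int M$. Let $S$ be a component of $\pp A$. For $y\notin S\cup\psi(S)$, let $m(y)$ be the degree over $y$ of the map $(t,x)\mapsto\gf_K^t(x)$, where $x\in S$ and $t$ runs through a compact interval outside which $K=0$. The function $m$ is locally constant, vanishes near $\pp M$, and jumps by $\pm1$ across $S$ and across $\psi(S)$. By Stokes' theorem,
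\[
\int_Mm\,\omega^n=n\int dt\int_{\gf_K^t(S)}dK_t\wedge\omega^{n-1}=0 .
\]
So $m$ takes positive and negative values as well as the value $0$. The complement of $S\cup\psi(S)$ has at most three components. They must therefore be $\{m>0\}$, $\{m<0\}$ and $\{m=0\}\supset\pp M$. The first two are not adjacent. Hence one of them, say $B_S$, is bounded by $S$, and the other by $\psi(S)$. Since $\psi$ fixes $\pp M$, the other one is $\psi(B_S)$. Thus $B_S$ contains no fixed point.

Let $p$ be a fixed point, and let $U$ be its component in $M\setminus A$. Suppose that $U$ does not meet $\pp M$. Modulo $2$, the functions $1_U$ and $\sum_{S\subset\pp U}1_{B_S}$ have the same jumps and vanish near $\pp M$, so they agree on $M\setminus\pp A$. Then $p$ lies in some $B_S$, which is impossible. So $U$ meets $\pp M$, and $h(p)=0$.
\end{proof}

\begin{proposition}\label{p:displ}
Let $H\in\ch$, and assume that $X_{H_t}$ vanishes outside a compact set $A$ for all $t$. If $\psi\in\Ham_c(M)$ displaces $A$, then $c(\gf_H)\le\gamma(\psi)$.
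\end{proposition}

\begin{proof}
Displacing a compact set is an open condition. By approximation we may therefore assume that $\psi=\gf_K$ with $K$ smooth. The flow of $\lambda H$ preserves $A$ and fixes every point outside $A$. So the fixed points of $\psi\gf_{\lambda H}$ are exactly those of $\psi$, and they lie outside $A$. By Lemma \ref{l:hull}, each $H_t$ vanishes at these points. Hence $\Sigma_{\lambda H*K}=\Sigma_K$ for all $\lambda\in[0,1]$, and Corollary \ref{c:const} gives $c(\psi\gf_H)=c(\psi)$. By the triangle inequality,
\[
c(\gf_H)\le c(\psi^{-1})+c(\psi\gf_H)=\gamma(\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Properties (ii) and (iii) follow from Propositions \ref{p:tri} and \ref{p:inv}, and (iv) holds by definition. Adding the upper bounds \eqref{e:lip} for $H$ and $\overline H$ gives $\gamma(\gf_H)\le\|H\|$, which is (v). Property (vi) follows from Proposition \ref{p:spec} and $\Sigma_{\overline H}=-\Sigma_H$. For (vii), apply Proposition \ref{p:displ} with $A=\supp\gf_H$ to $H*\dots*H$ and to $\overline H*\dots*\overline H$.

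It remains to prove (i). By (v), $\gamma(\id)=0$. If $\gf\ne\id$, then $\gf$ displaces a closed ball $B\subset\Int M$. Choose a non-zero $H\le0$ supported in $B$. Propositions \ref{p:pos} and \ref{p:displ} give $0<c(H)\le\gamma(\gf)$.
\end{proof}

\section{An energy-capacity inequality}\label{s:ece}

Call a time-independent $H\in\ch_c(M)$ \emph{slow} if it has no non-constant contractible $T$-periodic orbit with $0<T\le1$.

\begin{proposition}\label{p:slow}
Assume that $H$ is slow and that its critical values form a set of measure zero, as is the case if $H$ is smooth. Then $c(H)=-\min H$ and $\gamma(\gf_H)=\|H\|$.
\end{proposition}

\begin{proof}
For $0<\lambda\le1$, the number $-c(\lambda H)/\lambda$ is a critical value of $H$. It depends continuously on $\lambda$, so it is constant. By \eqref{e:lip} we only have to show that $c(H)\ge-\min H$, and we may assume that $\min H<0$.

Fix $\eps>0$ and a Darboux ball on which $H\le\min H+\eps$. Let $F\le0$ be a smooth radial function supported in this ball whose only critical values are $0$ and $-\|H\|$. For small $\lambda$ all $1$-periodic orbits of $\lambda F$ are constant, so $c(\lambda F)=\lambda\|H\|$ by Propositions \ref{p:spec} and \ref{p:pos}. Since $H-F\le\max H+\eps$, estimate \eqref{e:lip} gives
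\[
\lambda c(H)=c(\lambda H)\ge\lambda\|H\|-\lambda(\max H+\eps)=\lambda(-\min H-\eps).
\]
This proves the first formula. Applying it to $-H$ as well, we get the second.
\end{proof}

For $A\subset M$, let $e(A)$ be the infimum of $d_H(\psi,\id)$ over all $\psi\in\Ham_c(M)$ that displace $A$. Let $c^\circ_{\rm HZ}(A)$ be the supremum of $\max H$ over all smooth slow $H\ge0$ that have compact support in $\Int A$ and attain their maximum on an open set. For such $\psi$ and $H$ we now know that $\max H=c(-H)\le\gamma(\psi)\le d_H(\psi,\id)$. This proves the inequality of \cite[Section 8]{FS}, without the factor $2$, as in \cite{FGS}.

\begin{corollary}\label{c:ece}
We have $c^\circ_{\rm HZ}(A)\le e(A)$ for every $A\subset M$.
\end{corollary}

\section{Periodic points}\label{s:appl}

A periodic point $p$ of $\gf_H$ is \emph{trivial} if $\gf_H^t(p)=p$ and $H_t(p)=0$ for all $t$. The next statement is Theorems 1 and 2 of \cite{FS}. It extends to non-compact manifolds exhausted by compact weakly exact split-convex ones, by passing to a piece that contains all the supports involved.

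\begin{corollary}
Let $H\in\ch_c(M)$ generate $\gf=\gf_H\neq\id$. Then $H$ has a contractible $1$-periodic orbit of non-zero action. If some $\psi\in\Ham_c(M)$ displaces $\supp\gf_H$, then $\gf$ has infinitely many non-trivial periodic points with contractible orbits.
\end{corollary}

\begin{proof}
The first claim follows from (i) and (vi). Suppose that there are only finitely many points as in the second claim. Then no power of $\gf$ is the identity. Otherwise, by Lemma \ref{l:spec}\,(i), every point moved by $\gf$ would be one of them.

Choose $k$ such that each of these finitely many points has a contractible $k$-periodic orbit. Then the spectrum $\Sigma$ of the $k$-th iterate is finite, and the spectrum of the $km$-th iterate is $m\Sigma$. By (i) and (vi), $\gamma(\gf^{km})$ is at least $m$ times the smallest gap in $\Sigma$. For large $m$ this contradicts (vii).
\end{proof}

Theorems 3, 4.A, 4.B\,(ii) and 5 of \cite{FS} concern the Weinstein conjecture, magnetic flows and Lagrangian intersections. In \cite[Sections 11--13]{FS} they are deduced from the properties of $c$ and $\gamma$ that we have proved in Theorem \ref{t:main}, Propositions \ref{p:cont} and \ref{p:spec}, and Section \ref{s:ece}. Those deductions therefore no longer depend on Floer homology.

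\begin{thebibliography}{99}

\bibitem{AHS} A.~Abbondandolo, C.~Haug and F.~Schlenk. A simple construction of an action selector on aspherical symplectic manifolds. arXiv:1902.00731.

\bibitem{CG} D.~Connery-Grigg. Hamiltonian Floer theory on surfaces: linking, positively transverse foliations and spectral invariants. arXiv:2102.11231.

\bibitem{FGS} U.~Frauenfelder, V.~Ginzburg and F.~Schlenk. Energy capacity inequalities via an action selector. arXiv:math/0402404.

\bibitem{FS} U.~Frauenfelder and F.~Schlenk. Hamiltonian dynamics on convex symplectic manifolds. \emph{Israel J. Math.} \textbf{159} (2007) 1--56. Our numbering follows the arXiv version of March 2003.

\bibitem{Gr} M.~Gromov. Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.} \textbf{82} (1985) 307--347.

\bibitem{HZ} H.~Hofer and E.~Zehnder. \emph{Symplectic Invariants and Hamiltonian Dynamics}. Birkh\"auser, Basel, 1994.

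\bibitem{Hu} M.~Hutchings. An elementary alternative to ECH capacities. \emph{Proc. Natl. Acad. Sci. USA} \textbf{119} (2022).

\bibitem{Li} M.~Lipyanskiy. Semi-infinite cycles in Floer theory: Viterbo's theorem, arXiv:0911.3714, and Geometric cycles in Floer theory, arXiv:1409.1126.

\bibitem{MS} D.~McDuff and D.~Salamon. \emph{$J$-holomorphic Curves and Symplectic Topology}. Second edition. Amer. Math. Soc., Providence, RI, 2012.

\bibitem{Oh} Y.-G.~Oh. Spectral invariants, analysis of the Floer moduli space, and geometry of the Hamiltonian diffeomorphism group. \emph{Duke Math. J.} \textbf{130} (2005) 199--295.

\bibitem{Sch} M.~Schwarz. On the action spectrum for closed symplectically aspherical manifolds. \emph{Pacific J. Math.} \textbf{193} (2000) 419--461.

\bibitem{V} C.~Viterbo. Symplectic topology as the geometry of generating functions. \emph{Math. Ann.} \textbf{292} (1992) 685--710.

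\end{thebibliography}

\end{document}
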